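# Excitation spectra and scattering phases of interacting lattice systems from quantum quenches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quench spectroscopy reads quasiparticle energies from the equal-time correlators that follow a global quench. Its justification has rested on free quasiparticles or on formal expansions in the quench amplitude. Here we prove it for interacting spin lattices in a stable gapped phase, in any dimension $d$, in infinite volume, and at finite amplitude $\varepsilon$. For observation times $1\ll T\ll\varepsilon^{-2/d}$, the quench spectral function consists of dispersive pair lines and flat lines, and continua produce no further line. In one dimension the exponent of this window is optimal. We obtain the exact complex amplitude of a pair line and show that it is generically nonzero. For elastic scattering in a time-reversal invariant chain, its phase is the two-quasiparticle phase shift. One homogeneous quench thus measures both the dispersion of the quasiparticles and their interaction.

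## I. Introduction

The low-energy physics of a gapped quantum system is governed by the dispersion of its quasiparticles and by the way they scatter. Quantum simulators give direct access to equal-time correlators, so it is useful to know how much of this information these correlators contain.

Building on Refs. [1–3], Villa, Despres, and Sanchez-Palencia [4] introduced the quench spectral function (QSF), the space-time Fourier transform of such a correlator. They argued that it peaks at twice the quasiparticle energy. The method has since been extended to local quenches, nonlocal observables, and conformal systems [5–7], and has been implemented on analog and digital simulators [8, 9].

The argument of Ref. [4] makes two assumptions. The initial state must be close to the ground state as a vector, which fails in a large system at any fixed quench amplitude. The observable must also create only single quasiparticles, which fails in the presence of generic interactions. Perturbative quench theory [10] includes interactions but does not bound its remainder. Exact results for the Ising chain [11] and studies of nonintegrable chains [12] show that the oscillations eventually decay. Rigorous scattering theory [13, 14] treats finitely many quasiparticles, whereas a global quench creates a finite density of them. To our knowledge, no error bound for the QSF of a general interacting system has been available.

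In this paper, we remove both assumptions for gapped short-range systems. We determine the QSF uniformly in frequency, with an explicit bound on its nonlinear part. We then show that it contains two-body scattering data, which are usually sought by colliding prepared wave packets [15]. Finally, we show that the time window cannot be extended by any power of $\varepsilon$ in one dimension.

## II. Quench spectral function

We consider finite-dimensional spins on $\mathbb Z^d$ with a finite-range, translation-invariant Hamiltonian $H$. We work in the Hilbert space of local excitations of a translation-invariant ground state $|0\rangle$, with $H|0\rangle=0$. We write $X_x$ for the translate of $X$, and $X(t)=e^{iHt}Xe^{-iHt}$.

Let $\mathcal A$ be the algebra of almost local operators, for which all the norms
$$\|X\|_p=\|X\|+\sup_r\,(1+r)^p\,\|X-X^{(r)}\|$$
are finite. Here $X^{(r)}$ is the best approximation of $X$ supported within distance $r$ of the origin. We call $D\in\mathcal A$ an *annihilator* if $D|0\rangle=0$. We assume the following.

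**(H1) Gap.** $H\ge\Delta>0$ on the orthogonal complement of $|0\rangle$.

**(H2) Stability.** For some $C$ and $p$, every annihilator obeys $\sum_xD_x^\dagger D_x\le C\|D\|_p^2\,H$.

**(H3) Weak quench.** The initial state is obtained from $|0\rangle$ by the flow $\partial_s\Psi=i\sum_xK_x(s)\Psi$, $0\le s\le\varepsilon\le1$, in the thermodynamic limit. The density $K(s)\in\mathcal A$ is Hermitian and Lipschitz in $s$ in each norm.

Condition (H2) says that $|0\rangle$ remains a ground state when a small multiple of $\sum_xD_x^\dagger D_x$ is subtracted from $H$. Condition (H3) covers a pulse $\exp(i\varepsilon\sum_xV_x)$. It also covers the usual quench from the ground state of $H+\varepsilon\sum_xV_x$, provided the finite-volume gap stays uniformly open along the path [16]. Appendix E verifies the assumptions for all weak perturbations of decoupled gapped spins, integrable or not.

A homogeneous quench creates excitations of zero total momentum. They belong to the Hilbert space $\mathcal K$ obtained by completing $\mathcal A$, modulo null vectors, for
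$$(X|Y)=\sum_x\big[\langle X^\dagger Y_x\rangle_0-\langle X^\dagger\rangle_0\langle Y\rangle_0\big].$$
This construction is familiar from hydrodynamics [17]. Time evolution acts as $|X(t))=e^{i\mathsf Ht}|X)$, with $\mathsf H\ge\Delta$. The quench enters through the vector $\Phi=i|K(0))$. It equals $i|V)$ for a pulse and $-\mathsf H^{-1}|V)$ for a ground-state quench.

For any local operator $O$, the measured correlator is $G(x,t)=\langle O_x^\dagger O_0\rangle_t-|\langle O\rangle_t|^2$, where $\langle\cdot\rangle_t$ is the average at time $t$ after the quench. We define the QSF for an observation time $T$ by
$$Q_T(k,\omega)=\int dt\,w_T(t)e^{i\omega t}\sum_{x\in\Lambda_T}e^{-ikx}\,[G(x,t)-G(x,0)].\tag{1}$$
Here $w_T(t)=w(t/T)/T$, where $w\ge0$ is smooth, has unit integral, and is compactly supported in $(0,1)$. We set $\hat w(y)=\int w(s)e^{iys}ds$. The box $\Lambda_T$ has radius $2(v+1)T$, with $v$ a Lieb-Robinson velocity. Throughout, $dk$ stands for $d^dk/(2\pi)^d$.

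We compare $Q_T$ with the ground-state dynamical structure factors. For $\langle X\rangle_0=0$, these are the positive measures $S_X(k,\cdot)$ defined by
$$\sum_xe^{-ikx}\langle X_x(t)^\dagger X_0\rangle_0=\int e^{-i\lambda t}S_X(k,d\lambda).$$
We subtract from $O$ its ground-state average, which leaves $G$ unchanged.

Fix an open set of momenta $U$ with $U\cap(-U)=\emptyset$. An *isolated band* is a smooth function $E(k)$, defined near the closure of $U$, such that the structure factor has an atom of weight $Z(k)>0$ at $E(k)$ and no other weight within a fixed distance.

Take finitely many such bands, possibly none. Let $E_m(k)$ be those of $S_O(k,\cdot)$, with weights $Z_m$, and $E'_n(-k)$ those of $S_{O^\dagger}(-k,\cdot)$, with weights $Z'_n$. Set
$$\Omega_{mn}(k)=E_m(k)+E'_n(-k),$$
$$\tilde\rho(k,\cdot)=S_O(k,\cdot)*S_{O^\dagger}(-k,\cdot)-\sum_{m,n}Z_mZ'_n\,\delta_{\Omega_{mn}(k)} .$$

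**Theorem 1.** *Assume (H1)–(H3), and let $I\subset(0,\infty)$ be a compact interval. Suppose that, for almost every $k\in U$, all $\nabla\Omega_{mn}(k)$ are nonzero and $\tilde\rho(k,\cdot)$ has no atom in a fixed neighborhood of $I$. Then, for $T\ge1$,*
$$Q_T(k,\omega)=\varepsilon\sum_{m,n}a_{mn}(k)\,\hat w\big(T[\omega-\Omega_{mn}(k)]\big)+\varepsilon\sum_\lambda b_\lambda(k)\,\hat w\big(T[\omega-\lambda]\big)+R_T(k,\omega),\tag{2}$$
*where $\lambda$ runs over the eigenvalues of $\mathsf H$, and*
$$\int_Udk\,\sup_{\omega\in I}|R_T(k,\omega)|\le\varepsilon\,\eta(T)+C\varepsilon^2T^{d/2}.\tag{3}$$
*The function $\eta(T)$ tends to zero. Neither $\eta$, $C$, nor the amplitudes depend on $\varepsilon$. The pair amplitudes are*
$$a_{mn}(k)=\sqrt{Z_m(k)Z'_n(-k)}\;(W_+^\dagger\Phi)(k),\tag{4}$$
*where $W_\pm:L^2(U)\to\mathcal K$ are the isometries onto the outgoing and incoming scattering states of the pair $(m,k)$, $(n,-k)$.*

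The proof is given in Appendices A–C, where $W_\pm$ are constructed. It assumes neither integrability nor completeness of the scattering states.

The condition on $\tilde\rho$ is automatic when the bands are the lowest features of the two structure factors, $U$ is small, and $I$ is a small interval around $\Omega(U)$. If no band is present and the structure factors are continuous, the theorem gives a converse to Ref. [4]: there is no dispersive line at all. The second sum in Eq. (2) contains flat lines, due for instance to quasiparticles or bound states of zero momentum. They correspond to the oscillations discussed in Refs. [1, 10].

Equation (3) turns peak finding into a guaranteed measurement. Suppose that $I$ contains a single pair line in its interior, with $a\neq0$ almost everywhere, and no flat line. Let $\omega_*(k)$ maximize $|Q_T(k,\cdot)|$ on $I$. Since $|\hat w|$ has a unique maximum at the origin,
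$$T[\omega_*(k)-\Omega(k)]\to0,\qquad \varepsilon^{-1}Q_T(k,\omega_*(k))\to a(k)\tag{5}$$
in measure on $U$, whenever $T\to\infty$ and $\varepsilon^2T^d\to0$.

## III. Benchmarking

We first evaluate Eq. (4) for the XXZ chain in a strong field $h$,
$$H=\sum_x\big[h\,n_x-\gamma(\sigma^+_x\sigma^-_{x+1}+\mathrm{H.c.})+u\,n_xn_{x+1}\big],\tag{6}$$
with $n=\sigma^+\sigma^-$ and $\gamma>0$. We take $O=\sigma^x$ and a ground-state quench with $V=\sigma^x_0\sigma^x_1$. There is one band, with $Z=1$ and $\Omega(k)=2h-4\gamma\cos k$. We take $U=(0,\pi)$.

The vectors $|r)=|\sigma_0^+\sigma_r^+)$, $r\ge1$, are orthonormal in $\mathcal K$, and $|V)=|1)$. On them, $\mathsf H$ describes a particle on a half line with hopping $-2\gamma$ and potential $2h+u\delta_{r1}$. Its scattering solutions $\psi(r)=e^{-ikr}+\mathsf S(k)e^{ikr}$ obey $2\gamma\psi(0)+u\psi(1)=0$. The outgoing state is $\psi/\mathsf S=\bar\psi$, so that $a=-\psi(1)/\Omega$. This gives
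$$\mathsf S(k)=-\frac{2\gamma+ue^{-ik}}{2\gamma+ue^{ik}},\qquad a(k)=\frac{4i\gamma\sin k}{\Omega(k)\,(2\gamma+ue^{ik})}.\tag{7}$$
For $|u|>2\gamma$, a bound state adds a flat line at $2h+u+4\gamma^2/u$.

Treating the magnons as free bosons gives instead $a=-2\cos k/\Omega$. That approximation has the right frequency, but the wrong weight and phase, even as $\varepsilon\to0$. For instance, it predicts no signal at $k=\pi/2$.

At $u=0$, the amplitude in Eq. (7) is imaginary, so the correlator oscillates as a sine. The same phase appears in the paramagnetic Ising correlator of Ref. [11]. For every $u$, Eq. (7) gives $a/\bar a=\mathsf S$. We now show that this relation is general.

## IV. Interacting quasiparticles

The two-body scattering operator at zero total momentum is $\mathsf S=W_+^\dagger W_-$. It commutes with $\Omega$. We call the scattering *elastic* on $U$ if $\mathsf S$ is unitary on $L^2(U)$.

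**Theorem 2.** *Consider one pair line of Theorem 1.*

*(i) For every $\mu>0$ there is a range $r$ such that, for Lebesgue-almost every Hermitian $V$ of range $r$, the amplitude (4) is nonzero outside a set of momenta of measure at most $\mu$.*

*(ii) Let $H$, $|0\rangle$, $V$, and $O=O^\dagger$ be invariant under an on-site time reversal $\Theta$. Let both quasiparticles belong to the same even band, isolated near the closure of $U\cup(-U)$. If the scattering is elastic, a ground-state quench gives*
$$a/Z=\mathsf S\,(\bar a/Z).$$
*In particular, if $d=1$ and $\Omega$ is strictly monotonic on $U$, then $\mathsf S$ is a phase $e^{2i\theta(k)}$ and*
$$a(k)=\pm|a(k)|\,e^{i\theta(k)}.\tag{8}$$
*Statement (i) also holds within the time-reversal invariant $V$.*

The proof is given in Appendix D. Equation (8) is a quench counterpart of Watson's final-state theorem [18]. The role of scattering states in quench-induced correlation waves was also studied for two particles in Ref. [19].

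In the time domain, the pair line contributes $\pm2\varepsilon|a|\cos[\Omega(k)t-\theta(k)]$ to the structure factor. The weight depends on the observable and on the quench, while the phase modulo $\pi$ depends on neither. By Eq. (5), the position of the peak gives $\Omega(k)$ and its argument gives $\theta(k)$.

## V. Long observation times

In one dimension, Theorem 1 holds for $T\ll\varepsilon^{-2}$. This is the time a quasiparticle needs to meet another one at density $\varepsilon^2$, and it matches the damping found for the Ising chain [11].

**Theorem 3.** *There is a chain satisfying the assumptions of Theorem 1, with $a(k)=2\sin k$ and no flat line, for which the pair line is absent when $T\ge\varepsilon^{-2-\nu}$, for any fixed $\nu>0$. Precisely, for every $f\in C_c^\infty((0,\pi))$,*
$$\int dk\,f(k)\,Q_T(k,\Omega(k))=o(\varepsilon).$$

*Proof.* We use static link spins $\tau_x$, as in models of disorder-free localization [20]:
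$$H=\sum_x\big[h\,n_x-\gamma\,\tau^z_x(\sigma^+_x\sigma^-_{x+1}+\mathrm{H.c.})+h(1-\tau^z_x)/2\big],\qquad h>2\gamma>0 .$$
The ground state is a product state, and $H$ is at least $h-2\gamma$ times the number of excited spins. Thus (H1) holds, and (H2) follows from Appendix E.

Apply the pulse $\exp(i\varepsilon\sum\tau^x_x)$ and then $\exp(i\varepsilon\sum\tau^z_x\sigma^x_x\sigma^x_{x+1})$. This is a flow of type (H3), with $\Phi=i|1)+i|\tau^x)$. The observable $O=\sigma^x$ does not couple to $|\tau^x)$. Section III with $u=0$ then gives $a=2\sin k$ and no flat line.

After the first pulse, all $\tau^z_x$ are conserved. They act as independent signs of mean $\cos2\varepsilon$. The transformation $\sigma^\pm_x\to s_x\sigma_x^\pm$, with $s_xs_{x+1}=\tau^z_x$, removes them from both $H$ and the second pulse. It multiplies $\sigma^x_x\sigma^x_0$ by the product of the signs between $0$ and $x$. Averaging over the signs gives
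$$|G(x,t)|\le(\cos2\varepsilon)^{|x|}\le e^{-2\varepsilon^2|x|}.$$

The quantity to be bounded is $\int dt\,w_T\sum_xf_t(x)[G(x,t)-G(x,0)]$, with $f_t(x)=\int dk\,f(k)e^{i\Omega t-ikx}$. Since $\Omega'$ is bounded below on the support of $f$, nonstationary phase makes $f_t(x)$ smaller than any power of $1/T$ for $|x|\le c_0T$, with some $c_0>0$. For $|x|>c_0T$, the same is true of $G$, because $\varepsilon^2T\ge T^{\nu/(2+\nu)}$. ∎

## VI. Conclusion and outlook

We have proved that a weak global quench reveals the pair dispersion of an interacting gapped system, and we have identified all the lines of the QSF under the conditions of Theorem 1. The complex amplitude of a pair line also gives the elastic phase shift. In one dimension, these results hold up to the optimal power of the quench amplitude.

The proof does not cover the gapless and power-law interacting models that were also studied numerically in Ref. [4]. Elasticity is an assumption in Theorem 2(ii). We give no rate for $\eta(T)$, which depends on the lifetimes of zero-momentum resonances. For $d\ge2$, we do not know whether the window $T\ll\varepsilon^{-2/d}$ is optimal.

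## Appendix A: Annihilators and pair states

### 1. Locality

We use the following standard consequences of Lieb-Robinson bounds [14, 16, 21]. The symbol $O(r^{-\infty})$ denotes decay faster than any power.

- The norms $\|X_x(t)\|_p$ grow at most polynomially in $x$ and $t$, and $\|[X_x,Y]\|_p=O(|x|^{-\infty})$.
- For $r\ge(v+1)|t|$, the operator $X(t)$ lies within $O(r^{-\infty})$ of one supported within distance $r$ of the origin.
- The flows of (H3) act continuously on $\mathcal A$, uniformly in the volume. Removing the generator beyond distance $r$ from an observable changes its image by $\varepsilon\,O(r^{-\infty})$, times a polynomial in the size of its support.

**Lemma 1.** *Every $X\in\mathcal A$ with $\langle X\rangle_0=0$ can be written as $X=A^\dagger+B$, with annihilators $A$ and $B$ that depend continuously on $X$. If $X$ is Hermitian, then $A=B$.*

*Proof.* Let $\varsigma$ be a smooth odd function equal to $\operatorname{sgn}\lambda$ for $|\lambda|\ge\Delta$. All derivatives of $\varsigma(\lambda)/\lambda$ are square integrable, so its Fourier transform is integrable against any polynomial. Integrating $[H,X](t)$ against this transform defines $\varsigma(\mathrm{ad}_H)X\in\mathcal A$. Set $A^\dagger=\frac12[1+\varsigma(\mathrm{ad}_H)]X$ and $B=X-A^\dagger$. By (H1), $A|0\rangle=B|0\rangle=0$. ∎

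It follows that $\langle X_x^\dagger Y\rangle_0=\langle[A_x,Y]\rangle_0=O(|x|^{-\infty})$. Hence $(X|Y)$ is well defined and continuous on $\mathcal A$. Note that $|X)=0$ whenever $X|0\rangle=0$.

### 2. Pair map

For annihilators $A$, $B$, $C$, $D$, commuting the annihilators to the right gives
$$\langle ABC^\dagger D^\dagger\rangle_0=\langle[A,C^\dagger][B,D^\dagger]\rangle_0+\langle[A,D^\dagger][B,C^\dagger]\rangle_0+\langle[A,[[B,C^\dagger],D^\dagger]]\rangle_0 .\tag{A1}$$
By clustering, this equals the two Wick pairings plus a remainder that decays rapidly with the diameter of the four positions. The Schur test then yields
$$\Big\|\sum_{y,z}c(y,z)B^\dagger_yA^\dagger_z|0\rangle\Big\|^2\le C\sum_{y,z}|c(y,z)|^2.\tag{A2}$$
In particular, $J_{AB}\,\delta_x=|B_0^\dagger A_x^\dagger)$ defines a bounded map from $\ell^2(\mathbb Z^d)\simeq L^2(dk)$ to $\mathcal K$.

**Lemma 2.** *Let $\rho_{AB}(k,\cdot)=S_{A^\dagger}(k,\cdot)*S_{B^\dagger}(-k,\cdot)$. If $\zeta\in C_c^\infty(\mathbb R)$ or $\zeta=1$, then*
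$$1_U\,J_{AB}^\dagger\,\zeta(\mathsf H)\,J_{AB}\,1_U=1_U\int\zeta(\lambda)\,\rho_{AB}(k,d\lambda)+\text{a compact operator}.$$

*Proof.* The kernel of $J_{AB}^\dagger e^{-i\mathsf Hs}J_{AB}$ is $\sum_y\langle A_x(s)B_0(s)B_y^\dagger A^\dagger_{x'+y}\rangle_0$. Apply Eq. (A1). The direct pairing is a convolution in $x-x'$, with symbol $\int e^{-i\lambda s}\rho_{AB}(k,d\lambda)$. The exchange pairing depends on $x+x'$, so it maps $L^2(U)$ into $L^2(-U)$ and drops out. The remainder decays rapidly in both $x$ and $x'$. It is therefore Hilbert-Schmidt, with a norm polynomially bounded in $s$. Set $s=0$, or integrate against the Fourier transform of $\zeta$. ∎

## Appendix B: Linear response at finite amplitude

Write $O=A^\dagger+B$, so that $S_{A^\dagger}=S_O$ and $S_{B^\dagger}=S_{O^\dagger}$. Then
$$O_x^\dagger O_0=A_xB_0+B_x^\dagger A_0^\dagger+A_0^\dagger A_x+B_x^\dagger B_0+[A_x,A_0^\dagger].\tag{B1}$$
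Define $\mathcal J\delta_x=|O_0^\dagger O_x)$. We have $\mathcal J=J_{AB}+J_0$, where $J_0\delta_x=|[A_0,A_x^\dagger])$ decays rapidly in $x$. Thus $J_0$ is compact. Let
$$F(\cdot,t)=\mathcal J^\dagger e^{-i\mathsf Ht}\Phi,\qquad \mathcal E=\varepsilon^2T^{d/2}+\varepsilon/T .$$

**Proposition.** *Let $G_0$ be the ground-state correlator. For $0\le t\le T$,*
$$\Big\|\sum_{x\in\Lambda_T}e^{-ikx}[G(x,t)-G_0(x)]-2\varepsilon\operatorname{Re}F(k,t)\Big\|_{L^2(dk)}\le C\mathcal E.\tag{B2}$$

The proof takes three steps.

### 1. Restriction to a light cone

Let $\Lambda=\Lambda_{4T}$, $N=|\Lambda|\le CT^d$, and $K_\Lambda=\sum_{y\in\Lambda}K_y$, with $\langle K\rangle_0$ subtracted. Let $\Psi$ be the vector produced by the flow of $K_\Lambda$. Set $\Psi_t=e^{-iHt}\Psi$ and $\xi_t=\Psi_t-|0\rangle$. For the observables used below, which are located in $\Lambda_{2T}$, locality lets us replace $\langle\cdot\rangle_t$ by the average in $\Psi_t$. The error is $\varepsilon\,O(T^{-\infty})$.

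Lemma 1 and Eq. (A2) give
$$\|K_\Lambda(s)|0\rangle\|\le C\sqrt N,\quad \|[K_\Lambda(s)-K_\Lambda(0)]|0\rangle\|\le Cs\sqrt N,\quad \|K_\Lambda(s')K_\Lambda(s)|0\rangle\|\le CN .$$
If $\mathcal U$ is the unitary propagator of the flow, then $\xi_0=i\int_0^\varepsilon ds\,\mathcal U(\varepsilon,s)K_\Lambda(s)|0\rangle$. Applying Duhamel's formula once more, we obtain
$$\|\xi_0\|\le C\varepsilon\sqrt N,\qquad\big\|\xi_0-i\varepsilon K_\Lambda(0)|0\rangle\big\|\le C\varepsilon^2N.\tag{B3}$$

Along the flow, the energy has derivative $\sum_{y\in\Lambda}\langle i[H,K_y(s)]\rangle$. Each term vanishes in the state $|0\rangle$. It is therefore $O(s)$ in the state $\Psi(s)$, because $\|[[H,K_y],K_\Lambda]\|\le C$. By energy conservation and (H2), we have at all times
$$\langle\xi_t|H|\xi_t\rangle=\langle\Psi_t|H|\Psi_t\rangle\le C\varepsilon^2N,\qquad\sum_z\|D_z\Psi_t\|^2\le C\|D\|_p^2\,\varepsilon^2N.\tag{B4}$$

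### 2. Normal terms

Average the second bound in Eq. (B4) over $z\in\Lambda_T$, and let $T\to\infty$ at fixed $t$. By translation invariance, $\langle D^\dagger D\rangle_t\le C\|D\|_p^2\varepsilon^2$ for every annihilator.

By Cauchy-Schwarz, $\langle A_0^\dagger A_x\rangle_t$, $\langle B_x^\dagger B_0\rangle_t$, and $|\langle O\rangle_t|^2$ are then at most $C\varepsilon^2$ in modulus for each $x$. Their norms in $\ell^2(\Lambda_T)$ are at most $C\varepsilon^2T^{d/2}$.

### 3. Anomalous terms

Take $f\in\ell^2(\Lambda_T)$ of unit norm, and put $M=|\Lambda_T|$. Define
$$A(f)_z=\sum_x\bar f(x)A_{z+x},\qquad X=\frac1M\sum_{z\in\Lambda_T}A(f)_zB_z .$$
By translation invariance, $\sum_x\bar f(x)\langle A_xB_0\rangle_t=\langle X\rangle_t$. Since $X|0\rangle=0$,
$$\langle\Psi_t|X|\Psi_t\rangle=\langle0|X|\xi_t\rangle+\langle\xi_t|X|\Psi_t\rangle.\tag{B5}$$

The spatial average makes the first term accurate: Eq. (A2) gives $\|X^\dagger|0\rangle\|\le CM^{-1/2}$. By Eq. (B3), this term equals $i\varepsilon\langle X(t)K_\Lambda(0)\rangle_0$ up to $C\varepsilon^2N/\sqrt M$. By locality, the leading part is $\varepsilon\langle f,J_{AB}^\dagger e^{-i\mathsf Ht}\Phi\rangle$, up to $\varepsilon\,O(T^{-\infty})$.

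For the second term, the Schur test gives $\|[A(f)_z,A(f)_z^\dagger]\|\le C$. Hence, by Cauchy-Schwarz, (H2), and Eqs. (B3) and (B4),
$$\|A(f)_z^\dagger\xi_t\|^2\le\sum_y\|A_y\xi_t\|^2+C\|\xi_t\|^2\le C\varepsilon^2N.$$
Equation (B4) also gives $M^{-1}\sum_z\|B_z\Psi_t\|\le C\varepsilon$. The second term of Eq. (B5) is thus at most $C\varepsilon^2\sqrt N$. Taking the supremum over $f$,
$$\big\|\langle A_xB_0\rangle_t-\varepsilon\,(J_{AB}^\dagger e^{-i\mathsf Ht}\Phi)(x)\big\|_{\ell^2(\Lambda_T)}\le C\mathcal E .$$

The same argument applies to $X=M^{-1}\sum_zD_z$, with $D$ a single annihilator. Here $\|X^\dagger|0\rangle\|\le CM^{-1/2}$ and $\|X\Psi_t\|\le C\varepsilon$. We get $\langle D\rangle_t=\varepsilon\,(D^\dagger|e^{-i\mathsf Ht}\Phi)+O(\|D\|_{p'}\mathcal E)$ for some $p'$. By Lemma 1 this controls the last term of Eq. (B1), with errors summable in $x$. The second term of Eq. (B1) is the complex conjugate of the first at $-x$. These contributions add up to $2\varepsilon\operatorname{Re}F$, restricted to $\Lambda_T$.

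Finally, the tail of $F$ outside $\Lambda_T$ is $O(T^{-\infty})$. For $J_0$ this is immediate. For $J_{AB}$, consider $\sum_y\langle A_x(t)B_0(t)K_y\rangle_0$. Commute $B_0(t)$ to the right if $|y|\ge|x|/2$, and $A_x(t)$ otherwise. Since $|x|/2\ge(v+1)T$, the sum is $O(|x|^{-\infty})$. This proves Eq. (B2). ∎

## Appendix C: Derivation of the line spectrum

### 1. Elementary bounds

For a signal $f(k,t)$, define
$$\|f\|_T=\int_Udk\,\sup_{\omega\in I}\Big|\int dt\,w_T(t)e^{i\omega t}f(k,t)\Big| .$$
We use three facts about signals of the form $Le^{-i\mathsf Ht}\phi$, with $L:\mathcal K\to L^2(dk)$ bounded.

(a) A subset $U'\subset U$ contributes at most $|U'|^{1/2}\int dt\,w_T\|f(\cdot,t)\|_2$ to $\|f\|_T$. In particular, we may approximate $\phi$ in norm, uniformly in $T$.

(b) If $L$ is compact and $\phi$ has a continuous spectral measure, then $\int dt\,w_T\|Le^{-i\mathsf Ht}\phi\|_2\to0$. For rank one this is Wiener's theorem, and the general case follows by approximation.

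(c) A bounded interval of frequencies at distance at least $\beta>0$ from the spectral support of $\phi$ contributes $o(1)$. Indeed, $Y(\omega)=L\hat w(T[\omega-\mathsf H])\phi$ and $\partial_\omega Y$ have norms $O(T^{-\infty})$ there. Moreover, $\sup_\omega|Y|\le|Y(\omega_0)|+\int d\omega\,|\partial_\omega Y|$ for each $k$.

By Eq. (B2) and (a), we may replace the correlator in Eq. (1) by $2\varepsilon\operatorname{Re}[F(k,t)-F(k,0)]$, at a cost $C\mathcal E$. The term $\bar F$ has only negative frequencies and is negligible by (c). The static term is negligible because $\hat w(T\omega)\to0$ uniformly on $I$.

Split $\Phi=\Phi_{\rm pp}+\Phi_{\rm c}$ into its point and continuous parts. The point part gives exactly the flat lines, with $b_\lambda=\mathcal J^\dagger P_\lambda\Phi$ and $P_\lambda$ the eigenprojector. On $\Phi_{\rm c}$, the term $J_0$ is negligible by (b). It remains to study $J_{AB}^\dagger e^{-i\mathsf Ht}\Phi_{\rm c}$.

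### 2. Continua

**Lemma 3.** *Let $A$ and $B$ be any annihilators. Let $\phi$ have a continuous spectral measure supported in a compact set $\Sigma$. If $\rho_{AB}(k,\cdot)$ has no atom in $\Sigma$ for almost every $k\in U$, then $\|J_{AB}^\dagger e^{-i\mathsf Ht}\phi\|_T\to0$.*

*Proof.* Cover $\Sigma$ by disjoint intervals $I_j$ of length $\beta$, taken from a regular grid and meeting $\Sigma$. Put $\phi_j=1_{I_j}(\mathsf H)\phi$. Choose smooth functions $0\le\zeta_j\le1$, equal to $1$ on $I_j$ and supported in the tripled interval $3I_j$.

By compactness of $\Sigma$ and the absence of atoms, $\max_j\rho_{AB}(k,3I_j)\to0$ almost everywhere as $\beta\to0$. Given $\mu>0$, fix $\beta$ such that this maximum is at most $\mu^2$ on a set $U'$ with $|U\setminus U'|\le\mu^2$. By (a), the complement of $U'$ contributes at most $C\mu$.

Let $L_j=1_{U'}J_{AB}^\dagger\zeta_j(\mathsf H)$. By Lemma 2, $L_jL_j^\dagger$ is an operator of norm at most $\mu^2$ plus a compact one. Hence $L_j=L_j'+L_j''$, with $\|L_j'\|\le2\mu$ and $L_j''$ of finite rank.

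At most three intervals lie within distance $\beta$ of a given $\omega$. The others are negligible by (c), and the terms $L_j''$ are negligible by (b). The supremum over $\omega$ of what remains is at most
$$3\Big[\sum_j\Big(\int dt\,w_T\,\big|L_j'e^{-i\mathsf Ht}\phi_j\big|(k)\Big)^2\Big]^{1/2}.$$
Its $L^2$ norm is at most $6\mu(\sum_j\|\phi_j\|^2)^{1/2}=6\mu\|\phi\|$. The upper limit of the norm in the lemma is thus at most $C\mu$, and $\mu$ is arbitrary. ∎

### 3. Isolated bands

We extract the bands by energy-momentum filtering, as in Refs. [14, 22]. Let $q_m(k,\lambda)=\chi(k)\zeta(\lambda-E_m(k))$. Here $\chi$ is a smooth cutoff equal to $1$ on $U$, and $\zeta$ is a narrow bump with $\zeta(0)=1$.

Smearing $A_x^\dagger(t)$ with the Fourier transform of $q_m$ gives an operator $A_m^\dagger$ such that $A_m^\dagger|0\rangle=q_m(P,H)A^\dagger|0\rangle$, where $P$ is the momentum. Its adjoint $A_m$ is an annihilator. Define $B_n$ in the same way near $-U$, and write
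$$A=\sum_mA_m+A_*,\qquad B=\sum_nB_n+B_* .$$
On $U$, the structure factor of $A_m^\dagger$ is $Z_m\delta_{E_m}$, and that of $A_*^\dagger$ is $S_O-\sum_mZ_m\delta_{E_m}$. The same holds for $B$.

The map $J_{AB}$ splits accordingly. Every term containing $A_*$ or $B_*$ has a measure $\rho\le\tilde\rho$. Such a term is negligible, by Lemma 3 for the part of $\Phi_{\rm c}$ near $I$ and by (c) for the rest.

Now let $J=J_{A_mB_n}$. Extend $E_m$ and $E_n'$ smoothly to the Brillouin zone outside the supports of the cutoffs, and let $\Omega=\Omega_{mn}$. With $\check E_m$ the Fourier coefficients of $E_m$, the operator
$$R=[H,A_m^\dagger]-\sum_y\check E_m(y)A^\dagger_{m,y}$$
satisfies $R|0\rangle=0$. So does the analogous operator $R'$ built from $B_n^\dagger$. The Leibniz rule and translation invariance in $\mathcal K$ give
$$(\mathsf HJ-J\Omega)\,\delta_x=|R'_0A^\dagger_{m,x})+|B^\dagger_{n,0}R_x)=\big|[R'_0,A^\dagger_{m,x}]\big)=O(|x|^{-\infty}).$$
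Therefore $\mathsf HJ-J\Omega$ is trace class.

We now use Pearson's theorem [23]. It states that if $H_1,H_2$ are self-adjoint, $J$ is bounded, and $H_1J-JH_2$ is trace class, then $e^{iH_1t}Je^{-iH_2t}$ converges strongly as $t\to\pm\infty$ on the absolutely continuous subspace of $H_2$.

Since $\nabla\Omega\neq0$ almost everywhere on $U$, the limits
$$W_\pm=\lim_{t\to\pm\infty}e^{i\mathsf Ht}Je^{-i\Omega t}\,(Z_mZ_n')^{-1/2}$$
exist on $L^2(U)$ and intertwine $\Omega$ with $\mathsf H$. They are isometries by Lemma 2 with $\zeta=1$, because $e^{-i\Omega t}f$ tends weakly to zero. This is the two-particle Haag-Ruelle construction [13, 14] at zero total momentum.

Pearson's theorem also applies to $J^\dagger$, with the two Hamiltonians exchanged. For the absolutely continuous part $\Phi_{\rm ac}$, it gives
$$\big\|1_UJ^\dagger e^{-i\mathsf Ht}\Phi_{\rm ac}-e^{-i\Omega t}\sqrt{Z_mZ_n'}\,W_+^\dagger\Phi\big\|_2\to0 .$$
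We used that the range of $W_+$ is absolutely continuous, so that $W_+^\dagger\Phi=W_+^\dagger\Phi_{\rm ac}$. By (a), this is the pair line of Eq. (2), with amplitude (4).

The singular continuous part of $\Phi$ can be approximated by vectors with spectral support in a compact Lebesgue-null set $\Sigma$. For the map $J$, we have $\rho=Z_mZ_n'\delta_{\Omega(k)}$, and $\Omega(k)\notin\Sigma$ for almost every $k\in U$. Lemma 3 shows that this part is negligible.

All the terms called negligible are $\varepsilon$ times a quantity that is independent of $\varepsilon$ and tends to zero. Together with $\varepsilon/T$, they define $\eta(T)$. Theorem 1 follows. ∎

## Appendix D: Visibility and phase of a line

*Visibility.* For both types of quench, $a$ is a nonvanishing function times $W_+^\dagger|V)$. Let $\mathcal N_r\subset U$ be the common zero set of these functions for a real basis of the Hermitian $V$ of range $r$. These sets decrease with $r$.

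If $f$ is the indicator function of their intersection, then $W_+f$ is orthogonal to every $|V)$. These vectors span a dense subspace and $W_+$ is an isometry, so $f=0$. Hence $|\mathcal N_r|\to0$. For $k\notin\mathcal N_r$, the $V$ with $a(k)=0$ form a proper real subspace. Fubini's theorem gives (i).

The time-reversal invariant $V$ already span a dense subspace. Indeed, if $V$ is Hermitian and odd under $\Theta$, then $i\varsigma(\mathrm{ad}_H)V$ is Hermitian and even, and it represents the vector $i|V)$.

*Phase.* Under the assumptions of (ii), take $A=B$ and a real filter that is even in $k$. The filtered operator $A_m$ is then $\Theta$-invariant, and the wave operators are defined on $L^2(U\cup-U)$.

Let $\mathsf R$ be the reflection $x\to-x$. The vector $J(1-\mathsf R)\delta_x$ is the class of the commutator $[A^\dagger_{m,0},A^\dagger_{m,x}]$, so $J(1-\mathsf R)$ is compact. Hence $W_\pm\mathsf R=W_\pm$.

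Time reversal acts antiunitarily on $\mathcal K$, commutes with $\mathsf H$, and fixes each $J\delta_x$. Complex conjugation in position space is $\mathsf R$ composed with complex conjugation in momentum space. It follows that $\Theta W_+f=W_-\bar f$, with the bar taken in momentum space.

The vector $\Phi=-\mathsf H^{-1}|V)$ is $\Theta$-invariant, so $W_-^\dagger\Phi=\overline{W_+^\dagger\Phi}=\bar a/Z$. If $\mathsf S$ is unitary, the isometries $W_\pm$ have the same range, and $W_+^\dagger=\mathsf SW_-^\dagger$. This gives $a/Z=\mathsf S(\bar a/Z)$.

If $\Omega$ is injective on $U$, an operator commuting with it is a multiplication operator. Then $a=e^{2i\theta}\bar a$, which is Eq. (8). ∎

## Appendix E: Weakly coupled lattices

The argument below is a relative-boundedness estimate of the kind used in proofs of gap stability [24].

First consider a product state. Let $n_x$ project on the excited states of site $x$, and let $\hat N=\sum_xn_x$. For an annihilator $D$ of this state, let $\mathbb E_rD$ be its partial expectation over the sites beyond distance $r$, with $\mathbb E_{-1}D=0$.

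The differences $D^r=\mathbb E_rD-\mathbb E_{r-1}D$ annihilate the product state, are supported within distance $r$, and have norms at most $C\|D\|_p(1+r)^{-p}$. Thus
$$D^{r\dagger}D^r\le\|D^r\|^2\sum_{|y|\le r}n_y .$$
If $D$ is Hermitian, we also have $\pm D^r\le\|D^r\|\sum_{|y|\le r}n_y$. Summing over $r$ and over translations, with $p=d+2$, gives
$$\sum_xD_x^\dagger D_x\le C\|D\|_p^2\,\hat N,\qquad \pm\sum_xD_x\le C\|D\|_p\,\hat N\quad(D=D^\dagger).\tag{E1}$$
So (H2) holds for a product ground state whenever $H\ge c\hat N$ with $c>0$.

Now let $H=\sum_x(h_x+gY_x)$, where $h\ge n$ is on-site and annihilates the product state, and $Y$ is any local Hermitian operator. For small $g$, the ground state is unique and the gap exceeds $1/2$ uniformly in the volume (Theorems 1–3 of Ref. [13]). This gives (H1). Applied to $gY+\varepsilon V$, it also gives (H3) for small $\varepsilon$.

By Ref. [16], $\langle X\rangle_0$ is the product-state average of $\Gamma(X)$, where $\Gamma$ is a translation-invariant quasi-local automorphism with $\Gamma-1=O(g)$ on $\mathcal A$.

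Average the evolved energy density $(h+gY)(t)$ against a real even Schwartz function whose Fourier transform equals $1$ at zero and is supported in $(-1/2,1/2)$. After subtracting its mean, we obtain a Hermitian annihilator $e$ with $\sum_xe_x=H$. The decoupled dynamics leaves $h$ invariant, so $\|\Gamma(e)-h\|_p=O(g)$. The difference $\Gamma(e)-h$ annihilates the product state.

Equation (E1) therefore gives $\sum_x\Gamma(e)_x\ge(1-C|g|)\hat N$. Applying Eq. (E1) to $\Gamma(D)$ proves (H2).

For spins $1/2$ with $h=n$, Theorem 4 of Ref. [13] provides an analytic band $E(k)=1+O(g)$. The rest of the excitation spectrum lies above $2-O(g)$. For $O=\sigma^x$, the weight is $Z=1+O(g)$, and $\tilde\rho$ is supported above $3-O(g)$. Theorem 1 then applies to the whole pair line whenever $\Omega$ is not constant. Examples include the Ising model in a strong transverse field, with a weak longitudinal field, in any dimension.
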